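\documentclass[12pt,reqno]{amsart}
\usepackage{geometry,amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}{Question}[section]
\newtheorem{problem}{Problem}[section]
\numberwithin{equation}{section}

\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\T{\mathbb T}
\def\P{\mathcal P}
\def\e{\varepsilon}
\def\rd{\mathrm d}
\def\vol{\operatorname{vol}}
\def\Sing{\operatorname{Sing}}

\title[Stretched exponential mixing without Bernoulli]{Stretched exponential mixing and accessibility do not imply the Bernoulli property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In \cite{DKR}, Dolgopyat, Kanigowski and Rodriguez Hertz prove that a $C^{1+\alpha}$ diffeomorphism which mixes a smooth measure exponentially fast is Bernoulli. They ask whether a stretched exponential rate is enough, and whether every accessible volume preserving partially hyperbolic system is Bernoulli. We show that both statements fail in the class $C^{1+\alpha}$. For every $\alpha<1$ and $\gamma<1/2$, we construct an accessible, center bunched, volume preserving $C^{1+\alpha}$ diffeomorphism of a closed $5$-manifold which mixes at rate $\exp(-n^\gamma)$ and is not Bernoulli. Within the family of systems that we use, any exponent $\gamma>1/2$ forces the Bernoulli property.
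\end{abstract}

\maketitle

\section{Introduction}

The Bernoulli property is the strongest qualitative form of randomness that a measure preserving system can have. A basic problem in smooth ergodic theory is to decide which geometric or quantitative hypotheses imply it. This paper treats two natural candidates, accessibility and stretched exponential mixing. We show that they do not imply the Bernoulli property, even when they hold together.

\subsection{Some history}

Three lines of work are relevant here.

\subsubsection{Non-Bernoulli K-systems}

The first smooth K-system which is not Bernoulli is due to Katok \cite{Kat}. Kalikow \cite{Kal} proved that the $T,T^{-1}$ transformation is not Bernoulli, and Rudolph \cite{Rud} obtained smooth versions of it. Kanigowski, Rodriguez Hertz and Vinhage \cite{KRV} gave examples in dimension four.

\subsubsection{Rates of mixing}

Exponential mixing implies the Bernoulli property for smooth measures \cite{DKR} and for SRB measures \cite{Mal}. In the other direction, Dolgopyat, Dong, Kanigowski and N\'andori \cite{DDKN} constructed, for each $m$, an analytic non-Bernoulli K-diffeomorphism which mixes at rate $n^{-m}$. The dimension of their manifold grows with $m$.

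\subsubsection{Accessibility}

A partially hyperbolic diffeomorphism is {\bf accessible} if any two points are joined by a path made of finitely many stable and unstable arcs. Burns and Wilkinson \cite{BW} proved that an accessible, center bunched, volume preserving $C^2$ diffeomorphism has the K-property. They also treated the $C^{1+\alpha}$ case under a stronger bunching condition.

\subsection{Motivations of our work}

We say that $(f,\mu)$ {\bf mixes with exponent $\gamma$} if there is $C>0$ such that
\[
\Big|\int F_1\circ f^n\cdot F_2\,\rd\mu-\int F_1\,\rd\mu\int F_2\,\rd\mu\Big|\le Ce^{-n^\gamma}\|F_1\|_{C^1}\|F_2\|_{C^1}
\]
for all $n\ge1$ and all $C^1$ functions $F_1,F_2$. The following two questions are raised in \cite[\S1.2]{DKR}, whose setting is that of $C^{1+\alpha}$ diffeomorphisms preserving a smooth measure.

\begin{question}\label{q1}
Is there a non-Bernoulli diffeomorphism which mixes with an exponent $\gamma\in(0,1)$?
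\end{question}

\begin{question}\label{q2}
Must an accessible volume preserving partially hyperbolic diffeomorphism be Bernoulli?
\end{question}

Our Bernoulli criterion, Theorem \ref{criterion}, uses an idea from the construction of equilibrium states by Dong and Qiao \cite{DQ}. They compare two quantities. The first is a bound $g(n)$ for the growth of center-stable distances during $n$ iterates. The second is the time $h(n)$ that an unstable disk needs to come within center-stable distance $1/g(n)$ of every point. If $h(n)=o(n)$, then one unstable disk sees the orbit segments of the whole system. They derive this condition from exponential mixing by thickening the disk.

We make the same comparison along typical orbits, for systems with $g(n)\approx e^{\sqrt n}$. If such a system mixes with exponent $\gamma$, thickening gives $h(n)\approx n^{1/(2\gamma)}$. This points to a transition at $\gamma=1/2$, and we prove both sides of it.

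\subsection{Main results}

Let $X$ be the unit tangent bundle of a closed hyperbolic surface. Let $M$ be a flat $\T^2$-bundle over $X$ whose monodromy group is generated by one hyperbolic matrix. A {\bf torus extension} is a flow on $M$ which covers the geodesic flow and acts on fibers by parallel transport followed by a translation. It preserves the natural volume $\mu$. The precise definitions are in \S\ref{prelim}.

We begin with the criterion given by thickening.

\begin{theorem}\label{criterion}
Let $f$ be the time-one map of a $C^1$ torus extension. If $(f,\mu)$ mixes with an exponent $\gamma>1/2$, then it is Bernoulli.
\end{theorem}

Our main result shows that the conclusion fails below the threshold.

\begin{theorem}\label{main}
For every $\alpha\in(0,1)$ and $\gamma\in(0,1/2)$, there is a $C^{1+\alpha}$ torus extension on a closed $5$-manifold whose time-one map $f$ has the following properties:
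\begin{itemize}
\item[(1)] $f$ is volume preserving, partially hyperbolic, center bunched and accessible;
\item[(2)] $(f,\mu)$ mixes with exponent $\gamma$;
\item[(3)] $(f,\mu)$ has the K-property but is not Bernoulli.
\end{itemize}
\end{theorem}

Thus, in the class $C^{1+\alpha}$, the answer to Question \ref{q1} is yes and the answer to Question \ref{q2} is no.

\subsection{Comparison with other works}

The closest earlier result is the example of \cite{DDKN} mentioned above. Theorem \ref{main} replaces its polynomial rate by a stretched exponential one, in a fixed dimension, at the cost of lower regularity. Moreover, the examples in \cite{Kat,Rud,KRV,DDKN} are not accessible. They move the fiber along the orbits of an abelian action, and these orbits have positive codimension.

The new ingredient is a translation cocycle built from devil's staircases. It is continuous, which gives accessibility. Almost all of its values are torsion points of $\T^2$, so most of an unstable leaf reaches only a few positions in the fiber. The distribution of the denominators controls the rate of mixing. This cocycle is only H\"older, but it is cohomologous to a $C^{1+\alpha}$ one.

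Several other ingredients are borrowed. Thickening goes back to Margulis. It is also central in \cite{DKR}, and Theorem \ref{criterion} follows the scheme of that paper and of \cite{OW} in a simpler setting. Moving pieces of a cocycle along orbits is a variant of Sinai's reduction to one-sided functions. The use of stable-unstable loops to obtain mixing comes from Brin and Dolgopyat; see \cite{Do}. The induction in \S\ref{nonB} is a quantitative form of Kalikow's argument \cite{Kal,Rud,DDKN}, and it uses Katznelson's observation on lacunary frequencies \cite{Katz}.

\subsection{Further problems}

Our smoothing procedure at most doubles a H\"older exponent, so it does not reach $C^2$.

\begin{problem}
Do the answers to Questions \ref{q1} and \ref{q2} change for $C^2$ or $C^\infty$ diffeomorphisms?
\end{problem}

By Theorem \ref{criterion}, exponents above $1/2$ would require a different family.

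\begin{problem}
Is there a non-Bernoulli volume preserving diffeomorphism which mixes with an exponent $\gamma\in[1/2,1)$?
\end{problem}

\subsection*{Structure of this paper}
Section \ref{prelim} collects background and defines torus extensions. Theorem \ref{criterion} is proved in \S\ref{thick}. We construct the example in \S\ref{construction}, prove its mixing rate in \S\ref{mixing}, and show in \S\ref{nonB} that it is not Bernoulli. The proof of Theorem \ref{main} is completed in \S\ref{end}.

\section{Preliminaries}\label{prelim}

The letters $C,c,\kappa$ denote positive constants which may change from line to line. We write $A^{(\eta)}$ for the $\eta$-neighborhood of a set $A$, $|A|$ for Lebesgue measure, and $e(t)=e^{2\pi it}$.

\subsection{The Bernoulli property}

Let $\P$ be a finite partition. The {\bf $n$-name} of $z$ is the sequence of atoms containing $z,fz,\dots,f^{n-1}z$. We compare names by the normalized Hamming distance. We denote by $\bar d_n$ the associated Kantorovich distance between distributions of $n$-names.

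The partition $\P$ is {\bf very weak Bernoulli} if for every $\eta>0$ there is $n$ such that
\[
\sum_{A\in f\P\vee\dots\vee f^N\P}\mu(A)\,\bar d_n\big(\mu(\cdot|A),\mu\big)<\eta\qquad\text{for all }N\ge1 .
\]

\begin{theorem}[\cite{Or,OW}]\label{ornstein}
If a refining sequence of very weak Bernoulli partitions generates the $\sigma$-algebra, then $(f,\mu)$ is Bernoulli.
\end{theorem}

\begin{theorem}[\cite{MS} Almost blowing-up property]\label{blowup}
Let $(f,\mu)$ be Bernoulli and let $\P$ be a finite partition. There are sets $\mathcal B_n$ of $n$-names, with $\mu(\mathcal B_n)\to1$, which have the following property. For every $\eta>0$ there is $\delta>0$ such that, for all large $n$ and all $\mathcal C\subset\mathcal B_n$ with $\mu(\mathcal C)\ge e^{-\delta n}$, the Hamming $\eta$-neighborhood of $\mathcal C$ has measure at least $1-\eta$.
\end{theorem}

A partition of $M$ is {\bf thin} if $\mu((\partial\P)^{(t)})\le Ct$ for all $t>0$. There are refining sequences of thin partitions whose diameters tend to zero.

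\subsection{Winding of the geodesic flow}

Let $G=\mathrm{PSL}_2(\R)$ and
\[
a_t=\begin{pmatrix}e^{t/2}&0\\0&e^{-t/2}\end{pmatrix},\qquad
n_\sigma=\begin{pmatrix}1&\sigma\\0&1\end{pmatrix},\qquad
\bar n_v=\begin{pmatrix}1&0\\v&1\end{pmatrix}.
\]
For $|\sigma v|\le1/2$ we have
\begin{equation}\label{bruhat}
n_\sigma\bar n_v=\bar n_{v'}n_{\sigma'}a_r,\qquad v'=\frac v{1+\sigma v},\quad\sigma'=\sigma(1+\sigma v),\quad r=2\log(1+\sigma v).
\end{equation}
Let $\Gamma<G$ be a torsion free cocompact lattice, and let $\vol$ be the Haar probability measure on $X=\Gamma\backslash G$. The geodesic flow $x\mapsto xa_t$ mixes H\"older functions exponentially fast \cite{Ra}.

Fix a surjective homomorphism $\deg:\Gamma\to\Z$. Let $\hat X=\ker(\deg)\backslash G$, and let $D$ be the deck transformation of degree one. Choose a smooth function $\theta:\hat X\to\R$ which depends only on the foot point on the surface and satisfies $\theta\circ D=\theta+1$. Then $\theta_t(x)=\theta(xa_t)-\theta(x)$ is a function on $X$. The next estimates are classical.

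\begin{lemma}\label{winding}
For $n\ge2$ and $R\ge1$,
\[
\int_X\max_{0\le t\le n}|\theta_t|^2\,\rd\vol\le Cn\log^2n,\qquad \vol\{|\theta_n|\le R\}\le CR/\sqrt n .
\]
\end{lemma}

\begin{proof}
The derivative of $\theta$ along the flow changes sign when the tangent vector is reversed, so it has mean zero. Exponential mixing gives $\int\theta_n^2\le Cn$. The first estimate now follows from the Rademacher--Menshov dyadic decomposition.

For $|\zeta|\le1$, consider the unitary representation of $G$ on functions $F$ on $\hat X$ with $F\circ D=e^{i\zeta}F$. The integral $\int_X e^{i\zeta\theta_n}$ is a matrix coefficient of the rotation invariant unit vector $e^{i\zeta\theta}$. It is therefore an average of spherical functions over the spectrum of the Laplacian on the rotation invariant vectors.

Apply the Poincar\'e inequality on a compact connected piece of the covering surface which contains a fundamental domain and its image under $D$. It gives $|e^{i\zeta}-1|\,\|F\|\le C\|\nabla F\|$, so the spectrum lies in $[c\zeta^2,\infty)$. The spherical function of eigenvalue $E$ is at most $Ce^{-n\min(E,1/4)}$ in absolute value at $a_n$. Hence $|\int e^{i\zeta\theta_n}|\le Ce^{-c\zeta^2n}$, and Esseen's concentration inequality gives the second estimate.
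\end{proof}

\subsection{Torus extensions}

Let $B=\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$ and $\Lambda=\|B\|$. Set
\[
M=(\hat X\times\T^2)\big/\big((x,y)\sim(Dx,By)\big),
\]
and let $\mu$ be the probability measure which is locally the product of the Haar measures. The formula $|y|_x=|B^{-\theta(x)}y|$ defines a metric on the fibers.

Fix $\e\in(0,1/10]$. Replacing $(\Gamma,\deg,D,\theta)$ by $(\deg^{-1}(N\Z),\deg/N,D^N,\theta/N)$ with $N$ large, we may and always do assume that
\begin{equation}\label{slow}
|\theta_t|\le|t|,\qquad |y|_{xa_t}\le e^{\e|t|}|y|_x .
\end{equation}

A {\bf section} is a map $w:\hat X\to\R^2$ with $w\circ D=Bw$. A section which is at least $1/2$-H\"older defines the {\bf torus extension} $\Phi_t$ and two further flows:
\begin{align*}
\Phi_t(x,y)&=\Big(xa_t,\ y+\int_0^tw(xa_\tau)\,\rd\tau\Big),\\
S_\sigma(x,y)&=\Big(xn_\sigma,\ y+\int_0^\infty\big(w(xa_\tau)-w(xn_\sigma a_\tau)\big)\,\rd\tau\Big),\\
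U_v(x,y)&=\Big(x\bar n_v,\ y+\int_{-\infty}^0\big(w(x\bar n_va_\tau)-w(xa_\tau)\big)\,\rd\tau\Big).
\end{align*}
By \eqref{slow}, the improper integrals converge exponentially fast and depend H\"older continuously on $x$. The three flows preserve $\mu$. On $\hat X\times\T^2$ they commute with translations of $y$, and
\begin{equation}\label{renorm}
\Phi_tU_v=U_{e^tv}\Phi_t,\qquad \Phi_tS_\sigma=S_{e^{-t}\sigma}\Phi_t .
\end{equation}

Suppose that $w$ is $C^1$. Then $U$ and $S$ are tangent to continuous vector fields, which $f=\Phi_1$ multiplies by $e$ and $e^{-1}$ respectively. The flow direction and the fibers span an invariant bundle on which the rates lie in $[e^{-\e},e^{\e}]$. So $f$ is partially hyperbolic, and its unstable and stable leaves are the orbits of $U$ and $S$. It is center bunched because $2\e<1$.

With the notation of \eqref{bruhat}, for $z=(x,y)$ we have
\begin{equation}\label{loop}
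U_vS_\sigma z=\Phi_rS_{\sigma'}U_{v'}z+\Delta(x;\sigma,v),
\end{equation}
where $\Delta(x;\sigma,v)\in\R^2$ is the signed sum of the five integrals involved. The function $\Delta$ is continuous, it is a section in $x$, and
\begin{equation}\label{scale}
\Delta(xa_t;e^{-t}\sigma,e^tv)=\Delta(x;\sigma,v).
\end{equation}

Finally, fix a smooth even probability density $\varphi$ supported in $[-1,1]$, with Fourier transform $\hat\varphi\ge0$. Define averages over local leaves by
\[
E^u_\tau F=\int\varphi(t)\,F\circ U_{e^\tau t}\,\rd t,\qquad E^s_\tau F=\int\varphi(t)\,F\circ S_{e^\tau t}\,\rd t .
\]
These are self-adjoint operators on $L^2(\mu)$ with spectrum in $[0,1]$. In both the $L^2$ norm and the uniform norm,
\begin{equation}\label{smooth}
\|(E^u_\tau F)\circ U_v-E^u_\tau F\|\le Ce^{-\tau}|v|\,\|F\|,
\end{equation}
and likewise for $E^s_\tau$ and $S$. By \eqref{renorm},
\begin{equation}\label{shift}
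(E^u_\tau F)\circ\Phi_t=E^u_{\tau-t}(F\circ\Phi_t),\qquad (E^s_\tau F)\circ\Phi_t=E^s_{\tau+t}(F\circ\Phi_t).
\end{equation}

\section{Thickening unstable leaves}\label{thick}

In this section we prove Theorem \ref{criterion}. We normalize the distance on $M$ so that $d\le1$, and put $d_n(z,z')=\max_{0\le k\le n}d(f^kz,f^kz')$. The first step is that very close unstable segments usually carry the same statistics up to time $n$.

\begin{lemma}\label{thickening}
Fix $\tau\in\R$ and $1/2<\beta<\beta'$. There are numbers $\eta_n\to0$ and sets $Z_n$ with $\mu(Z_n)\to1$ such that
\[
|E^u_\tau Y(z)-E^u_\tau Y(z')|\le\eta_n
\]
whenever $z\in Z_n$, $d(z,z')\le e^{-n^{\beta'}}$, and $Y:M\to[0,1]$ is $e^{n^\beta}$-Lipschitz for $d_n$.
\end{lemma}

\begin{proof}
Let $A_n$ be the set of points of $M$ over which $\max_{0\le t\le n}|\theta_t|>n^\beta$. By Lemma \ref{winding}, $\mu(A_n)\to0$. Put $Z_n=\{E^u_\tau1_{A_n}\le\mu(A_n)^{1/2}\}$. Then $\mu(Z_n)\to1$.

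Let $\delta=e^{-n^{\beta'}}$. Write $z=(x,y)$ and $z'=(xg,y')$, with $g$ at distance $O(\delta)$ from the identity. For $|v|\le e^\tau$ we can solve $g\bar n_{\tilde v}=\bar n_vn_\sigma a_t$ with $\sigma,t=O(\delta)$. The map $v\mapsto\tilde v$ is $O(\delta)$-close to the identity in $C^1$.

The points $U_{\tilde v}z'$ and $\Phi_tS_\sigma U_vz$ lie in the same fiber. Their distance is $O(\delta^\kappa)$, since $U$ is H\"older. If $U_vz\notin A_n$, it follows that
\[
d_n(U_{\tilde v}z',U_vz)\le C\delta^\kappa\Lambda^{n^\beta}=o(e^{-n^\beta}).
\]
So the values of $Y$ at these two points differ by $o(1)$. Integrating in $v$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{criterion}]
Let $W_n$ be the Kantorovich distance for the metric $D_n(z,z')=\frac1n\sum_{k<n}d(f^kz,f^kz')$. Fix $\tau$, and let $\lambda_z$ be the probability measure $Y\mapsto E^u_\tau Y(z)$. We claim that
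\begin{equation}\label{leafconv}
\int W_n(\lambda_z,\mu)\,\rd\mu(z)\to0 .
\end{equation}
Choose $1/2<\beta_1<\beta_2<\beta_3<\beta_4<\gamma$. Choose integers $m=m(n)=o(n)$ with $m^\gamma/n^{\beta_4}\to\infty$. Let $Y:M\to[0,1]$ be $1$-Lipschitz for $D_n$. All sets and error terms below are independent of $Y$.

Let $\tilde Y$ be a mollification of $E^u_0Y$ at scale $e^{-n^{\beta_2}}$, so that $0\le\tilde Y\le1$ and $\|\tilde Y\|_{C^1}\le Ce^{n^{\beta_2}}$. Lemma \ref{thickening}, with parameters $0,\beta_1,\beta_2$, gives $\tilde Y=E^u_0Y+o(1)$ on a set $Z_n$ with $\mu(Z_n)\to1$. By \eqref{smooth} and \eqref{shift},
\[
\lambda_z(Y\circ f^m)=\lambda_z\big((E^u_0Y)\circ f^m\big)+o(1)=\lambda_z(\tilde Y\circ f^m)+o(1)+O\big(\lambda_z(f^{-m}Z_n^c)\big).
\]
The $\mu$-integral of the last term tends to zero.

Let $\varrho_z$ be a smooth probability density supported in the ball of radius $e^{-n^{\beta_4}}$ about $z$, with $C^1$ norm at most $\exp(Cn^{\beta_4})$. Apply Lemma \ref{thickening} to $\tilde Y\circ f^m$, with parameters $\tau,\beta_3,\beta_4$. For $z$ outside a set of measure $o(1)$, we get
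\[
\lambda_z(\tilde Y\circ f^m)=\int\varrho_z\,E^u_\tau(\tilde Y\circ f^m)\,\rd\mu+o(1)=\int(E^u_\tau\varrho_z)\,\tilde Y\circ f^m\,\rd\mu+o(1).
\]
The probability density $E^u_\tau\varrho_z$ has H\"older norm at most $\exp(Cn^{\beta_4})$. So it is uniformly $o(1)$-close to a function whose $C^1$ norm has a bound of the same form. By the mixing hypothesis and the choice of $m$, the last integral equals $\int\tilde Y\,\rd\mu+o(1)=\int Y\,\rd\mu+o(1)$.

Kantorovich duality now gives $\int W_n(f^m_*\lambda_z,\mu)\,\rd\mu\to0$. Since $W_n(\lambda_z,\mu)\le W_n(f^m_*\lambda_z,\mu)+m/n$, this proves \eqref{leafconv}.

Let $\P$ be thin. For $|v|\le e^\tau\le1$, the points $z$ and $U_vz$ have the same past itinerary outside a set of measure $\sum_kCe^{\tau-k}$. Summing over the atoms $A$ of $f\P\vee\dots\vee f^N\P$, we get $\sum_A\|E^u_\tau1_A-1_A\|_{L^1}\le Ce^\tau$ for all $N$. Moreover, $(E^u_\tau1_A)\mu=\int_A\lambda_z\,\rd\mu(z)$. By convexity,
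\[
\sum_A\mu(A)\,W_n\big(\mu(\cdot|A),\mu\big)\le Ce^\tau+\int W_n(\lambda_z,\mu)\,\rd\mu(z).
\]
Thinness also gives $\bar d_n(\nu,\mu)\le W_n(\nu,\mu)/t+Ct$ for every probability measure $\nu$ and every $t>0$. Choosing $t$, then $\tau$, then $n$, we see that $\P$ is very weak Bernoulli. Theorem \ref{ornstein} completes the proof.
\end{proof}

\section{A construction of the cocycle}\label{construction}

From now on, fix $\alpha$ and $\gamma$ as in Theorem \ref{main}. Take $\e=(1-\alpha)/10$ in \eqref{slow}, and choose $b$ with
\[
\gamma<\frac1{1+b}<\frac12 .
\]
For a function $F$ of one variable, $\Sing F$ denotes the set of points near which $F$ is not constant.

\subsection{Staircases}

\begin{lemma}\label{stair}
There is a nondecreasing $(1-\e)$-H\"older function $Q:[0,1]\to[0,1]$, with $Q(0)=0$ and $Q(1)=1$, such that:
\begin{itemize}
\item[(1)] $|(\Sing Q)^{(\eta)}|\le C\eta^\kappa$ for $0<\eta\le1$;
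\item[(2)] $Q(t)$ is rational for almost every $t$, and its denominator $q(t)$ satisfies $|\{q>R\}|\le CR^{-\e}$ and $|\{q\nmid P!\}|\le CP^{-b}$ for all integers $R,P\ge1$;
\item[(3)] for each prime $p$ and each $0<k<p$, we have $Q=k/p$ on an interval of length at least $cp^{-2-b}$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\nu_q$ be the uniform probability measure on $\{0,1/q,\dots,(q-1)/q\}$. Define a probability measure by
\[
\nu=c\sum_{q\ge2}q^{-1-b}\nu_q+c\sum_{m\ge1}2^{-\e m}\nu_{2^m},
\]
and let $Q(t)=\inf\{y\in[0,1]:\nu[0,y]\ge t\}$. The second sum gives $\nu(J)\ge c|J|^{1+\e}$ for every open interval $J\subset[0,1]$. This implies the H\"older estimate.

The function $Q$ sends Lebesgue measure to $\nu$. This gives (3). It also gives (2), because $P!$ is divisible by all $q\le P$ and by $2^{\lfloor P/2\rfloor}$. The values with denominator at most $R$ are taken on at most $R^2$ intervals, of total length at least $1-CR^{-\e}$. So $|(\Sing Q)^{(\eta)}|\le CR^{-\e}+CR^2\eta$, and the choice $R=\lceil\eta^{-1/3}\rceil$ gives (1).
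\end{proof}

Put $\Theta(t)=Q(1-|t|)$ for $|t|\le1$ and $\Theta(t)=0$ otherwise. Put $\vec\Theta(t)=(\Theta(t+1),\Theta(t-1))\in\R^2$. We use parameters $\rho>0$, $t_0\in[-\frac1{20},\frac1{20}]$ and $c_j\in t_0+2^{-j}[1,\frac54]$, which will be fixed in Proposition \ref{nondeg}. Define
\[
\chi(\rho t)=\Theta\big(10\operatorname{dist}(t,[-\tfrac12,0])\big),\qquad
\psi(\rho t)=\sum_{j\ge10}2^{-j}\,\vec\Theta\big(2^{j+3}(t-c_j)\big).
\]
The terms in the sum have supports with disjoint interiors. Both functions are $(1-\e)$-H\"older and are supported in the interior of $I=[-\rho,\rho]$. Apply Lemma \ref{stair}(1) to the terms with $2^{-j}\ge\sqrt\eta$, and note that the other terms are supported within $2\sqrt\eta$ of $t_0$. This gives
\begin{equation}\label{singular}
|(\Sing\psi)^{(\rho\eta)}|+|(\Sing\chi)^{(\rho\eta)}|\le C\rho\,\eta^\kappa\qquad(0<\eta\le1),
\end{equation}
with constants independent of the parameters.

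\subsection{The section and its regularity}

For $x=\left(\begin{smallmatrix}x_{11}&x_{12}\\x_{21}&x_{22}\end{smallmatrix}\right)\in G$, let $u(x)=x_{21}/x_{11}$ and $s(x)=x_{12}/x_{22}$. These are coordinates for the two endpoints of the geodesic through $x$. The function $u$ is invariant under right multiplication by $a_t$ and $n_\sigma$. The function $s$ is invariant under right multiplication by $a_t$ and $\bar n_v$. Left multiplication by $g$ acts on each of them by a M\"obius map, and we write $gu$ and $gs$ for the images.

For small $u,s$ we use the coordinates
\[
x(u,s,r)=(1-us)^{-1/2}\begin{pmatrix}1&s\\u&1\end{pmatrix}a_r ,
\]
in which Haar measure is proportional to $(1-us)^{-2}\,\rd u\,\rd s\,\rd r$. For $x=x(u,s,r)$,
\begin{equation}\label{coords}
u(x\bar n_v)=\frac{u+ve^{-r}}{1+sve^{-r}},\qquad s(xn_\sigma)=\frac{s+\sigma e^r}{1+u\sigma e^r}.
\end{equation}

After conjugating $\Gamma$, we may assume that the geodesic through the identity coset is not closed. For small $\rho$, the box $\mathfrak B=\{x(u,s,r):u,s\in I,\ |r|\le1\}$ then injects into $X$. Fix a smooth function $\omega$ supported in $(-1,1)$ with integral one. Let $W=\psi(u)\chi(s)\omega(r)$ on $\mathfrak B$, and let $W=0$ elsewhere in $G$. We define the section
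\[
w_0(x)=\sum_{g\in\Gamma}B^{-\deg g}\,W(gx).
\]
For the associated flow, a passage through $\mathfrak B$ translates the fiber by $\psi(u)\chi(s)$.

\begin{proposition}\label{regularity}
There are a $C^{1+\alpha}$ section $w$ and a $1/2$-H\"older section $h$ such that
\[
\int_0^t(w-w_0)(xa_\tau)\,\rd\tau=h(xa_t)-h(x).
\]
\end{proposition}

\begin{proof}
Taking differences of mollifications at scales $\rho e^{-j}/10$, write $\psi=\sum_{j\ge0}\psi_j$ and $\chi=\sum_{k\ge0}\chi_k$. The terms are supported in $I$ and satisfy
\[
\|\psi_j\|_{C^m}\le Ce^{(m-1+\e)j},\qquad\|\chi_k\|_{C^m}\le Ce^{(m-1+\e)k}\qquad(m=0,1,2).
\]
Define $w_{jk}$ from $\psi_j,\chi_k$ as $w_0$ was defined from $\psi,\chi$.

Let $\mathsf U,\mathsf S,\mathsf A$ be the vector fields generating right multiplication by $\bar n_v,n_\sigma,a_t$. Among them, only $\mathsf U$ differentiates $u$ and only $\mathsf S$ differentiates $s$. Consider a word of length at most two in these fields, containing $\mathsf U$ exactly $p$ times and $\mathsf S$ exactly $q$ times. It sends $w_{jk}$ to a section of norm at most $Ce^{pj+qk-(1-\e)(j+k)}$. For the section $x\mapsto w_{jk}(xa_t)$, this bound is multiplied by $e^{(p-q)t+\e|t|}$, by \eqref{slow}.

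Take $t_{jk}=(k-j)/2$ and $\tilde w_{jk}(x)=w_{jk}(xa_{t_{jk}})$. Then
\[
\|\tilde w_{jk}\|_{C^m}\le Ce^{(m/2-1+2\e)(j+k)}\qquad(m=0,1,2).
\]
By interpolation, the same bound holds for $m=1+\alpha$. In that case the exponent is negative, so $w=\sum\tilde w_{jk}$ converges in $C^{1+\alpha}$.

Let $h_{jk}(x)=\int_0^{t_{jk}}w_{jk}(xa_t)\,\rd t$. The same estimates give
\[
\|h_{jk}\|_{C^m}\le C(j+k)\,e^{(m-1+2\e)(j+k)}\qquad(m=0,1).
\]
So $h=\sum h_{jk}$ converges in $C^{1/2}$. The proposition follows from $\mathsf Ah_{jk}=\tilde w_{jk}-w_{jk}$.
\end{proof}

Our example is the torus extension defined by $w$. The map $(x,y)\mapsto(x,y+h(x))$ preserves $\mu$ and conjugates the flows $\Phi,U,S$ of $w_0$ to those of $w$. For $U$ and $S$ this uses \eqref{slow} and $\e<1/2$. In particular, $w$ and $w_0$ have the same function $\Delta$.

\subsection{Stable-unstable loops}

Fix $x\in G$ and $\sigma,v$ as in \eqref{bruhat}. Put $u=u(x)$, $s=s(x)$, $u'=u(x\bar n_{v'})$ and $s'=s(xn_\sigma)$. The four corners $x$, $xn_\sigma$, $x\bar n_{v'}$ and $x\bar n_{v'}n_{\sigma'}$ lie on the geodesics with endpoints $(u,s)$, $(u,s')$, $(u',s)$ and $(u',s')$.

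For one compactly supported term $W(g\,\cdot)$, the five integrals in $\Delta$ combine into the alternating sum of its integrals over these four geodesics. The sum over $g$ converges absolutely: at each time boundedly many terms contribute to the integrands, and their contributions decay exponentially. Hence
\begin{equation}\label{cross}
\Delta(x;\sigma,v)=\sum_{g\in\Gamma}B^{-\deg g}\big(\psi(gu)-\psi(gu')\big)\big(\chi(gs)-\chi(gs')\big).
\end{equation}

We draw two consequences. The first is that most small loops cause no displacement at all in the fiber.

\begin{lemma}\label{flat}
For $|\sigma v|\le1/2$, we have $\vol\{x\in X:\Delta(x;\sigma,v)\ne0\}\le C|\sigma v|^\kappa$.
\end{lemma}

\begin{proof}
By \eqref{scale}, we may assume that $|\sigma|=|v|=\delta$, with $\delta$ small. Suppose that the term of $g$ in \eqref{cross} is nonzero. Then some corner $x'$ satisfies $gx'a_k\in\mathfrak B$ for some integer $k$.

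If $k\ge0$, then $|gs-gs'|\le C\delta e^{-k}$ by \eqref{coords}. So the $s$-coordinate of $gx'a_k$ is within $C\delta e^{-k}$ of $\Sing\chi$. If $k<0$, its $u$-coordinate is likewise within $C\delta e^{-|k|}$ of $\Sing\psi$. By \eqref{singular}, in both cases $x'a_k$ belongs to a fixed subset of $X$ of volume at most $C(\delta e^{-|k|})^\kappa$. The maps $x\mapsto x'a_k$ preserve volume, and we sum over $k$ and the four corners.
\end{proof}

The second consequence is that loops of a fixed size detect every frequency whose coordinates have no huge common divisor. Put $\Delta_\pm=\Delta(\,\cdot\,;\pm\rho/4,\pm\rho/4)$. Note that the two loops have the same $r$ in \eqref{bruhat}.

\begin{proposition}\label{nondeg}
The parameters $\rho,t_0,c_j$ can be chosen so that the following hold.
\begin{itemize}
\item[(1)] Let $b'>b$. For all large $P$ and all $\xi\in\Z^2\setminus\{0\}$ with $\gcd(\xi)\le e^P$,
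\[
\int_{\mathfrak B}\big|e\big(\xi\cdot(\Delta_+-\Delta_-)\big)-1\big|^2\,\rd\vol\ge P^{-b'}.
\]
\item[(2)] The function $\Delta_+-\Delta_-$ takes a nonzero value on each coordinate axis of $\R^2$.
\end{itemize}
\end{proposition}

\begin{proof}
{\it Step 1: removing the terms with $g\ne1$.} Let $\mathcal G$ be the set of $g\in\Gamma\setminus\{1\}$ for which $g(I\times I)$ meets $I\times I$. Each $g\in\mathcal G$ can be written as
\[
g=x(u_1,s_1,0)\,a_{-t(g)}\,x(u_2,s_2,0)^{-1},\qquad u_1,s_1,u_2,s_2\in I .
\]
The group $\Gamma$ is discrete and contains no $a_t$ with $t\ne0$. So $\min_{g\in\mathcal G}|t(g)|\to\infty$ as $\rho\to0$.

If $t(g)>0$, this factorization shows that the interval $\{gs:s\in I\}$ has length at most $C\rho e^{-t(g)}$. It also shows that $g\,x(u,s,0)\,a_{t(g)}$ has $r$-coordinate in $[-1,1]$ whenever $u,s,gu\in I$. Define
\[
\mathcal E^+=\big\{u\in I:\ gu\in I\text{ for some }g\in\mathcal G\text{ with }t(g)>0,\ \{gs:s\in I\}\cap\Sing\chi\ne\varnothing\big\}.
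\]
Take a point of $\mathfrak B$ with $u\in\mathcal E^+$, and let $k=\lfloor t(g)\rfloor$. Its image in $X$ under $a_k$ lies in the projection of
\[
\{u\in I,\ \operatorname{dist}(s,\Sing\chi)\le C\rho e^{-k},\ |r|\le3\}.
\]
By \eqref{singular}, this set has volume at most $C\rho^2e^{-\kappa k}$, with $C$ independent of $\rho$. Summing over the possible $k$ gives $|\mathcal E^+|=o(\rho)$ as $\rho\to0$.

Exchanging the roles of $(u,\psi)$ and $(s,\chi)$, and using the elements with $t(g)<0$, we define a set $\mathcal E^-$ of values of $s$. It also has measure $o(\rho)$, uniformly in $t_0$ and the $c_j$. By construction, if $u,u'\in I\setminus\mathcal E^+$ and $s,s'\in I\setminus\mathcal E^-$, then only $g=1$ contributes to \eqref{cross}.

{\it Step 2: computing $\Delta_\pm$.} Let $u\in\operatorname{supp}\psi\setminus\mathcal E^+$ and $(s,r)\in[-\rho/10,0]\times[0,1/10]$. By \eqref{coords}, the other endpoints for the two loops at $x(u,s,r)$ are
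\[
u_\pm=u\pm\tfrac14\rho e^{-r}+O(\rho^3),\qquad s_\pm=s\pm\tfrac14\rho e^{r}+O(\rho^3).
\]
They lie in $I$, and
\[
\psi(u_\pm)=0,\qquad\chi(s)=\chi(s_-)=1,\qquad\chi(s_+)=0 .
\]
Also $|\partial u_\pm/\partial r|\ge\rho/5$ and $\partial s_\pm/\partial s\ge1/2$. So we can fix $\rho$ so small that, for each such $u$, at least half of the pairs $(s,r)$ satisfy $u_\pm\notin\mathcal E^+$ and $s,s_\pm\notin\mathcal E^-$. For those pairs,
\begin{equation}\label{exact}
\Delta_+=\psi(u),\qquad\Delta_-=0 .
\end{equation}

{\it Step 3: placing the bumps.} The set $\mathcal E^+$ does not depend on $\psi$. Choose $t_0$ so that $\rho t_0$ is a Lebesgue density point of its complement.

Let $P_j=2^{j^2}$. Consider the triples $(i,p,k)$, where $i\in\{1,2\}$, $p$ is a prime in $(P_j,2P_j]$, and $0<k<p$. By Lemma \ref{stair}(3), for each triple there is an interval on which $\psi$ equals $2^{-j}k/p$ times the $i$-th basis vector. We take all these intervals of the same length $c2^{-j}P_j^{-2-b}$, and denote their union by $Y_j$.

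Changing $c_j$ translates $Y_j$ inside $\rho[t_0,t_0+2^{1-j}]$. By Fubini's theorem, we can choose the $c_j$ so that $|Y_j\cap\mathcal E^+|/|Y_j|\to0$. Together with \eqref{exact}, this proves (2).

{\it Step 4: the phases.} Let $j$ be the least index with $P_j\ge10P$. Then $2^j=P^{o(1)}$ and $P_j=P^{1+o(1)}$. There are at least $P_j/(2\log P_j)$ primes in $(P_j,2P_j]$, and at most $P/\log P_j$ of them divide $\gcd(\xi)$.

For each of the other primes $p$, choose $i$ with $p\nmid\xi_i$, and put $\vartheta=\xi_i/(2^jp)$. Its distance $\|\vartheta\|$ to $\Z$ is at least $1/(2^jp)$. The largest integer $l\le p/2$ with $l\|\vartheta\|\le1/2$ therefore satisfies $\|l\vartheta\|\ge2^{-j-2}$. Comparing $k$ with $k+l$, we see that $\|k\vartheta\|\ge2^{-j-3}$ for at least $p/5$ values $0<k<p$.

Thus $|e(\xi\cdot\psi(u))-1|\ge c2^{-j}$ on a proportion at least $1/25$ of $Y_j$. By \eqref{exact} and Step 3, the integral in (1) is at least $c4^{-j}|Y_j|=P^{-b-o(1)}$.
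\end{proof}

\section{Stretched exponential mixing}\label{mixing}

In this section we prove the following result for the section $w$.

\begin{theorem}\label{rate}
The map $f=\Phi_1$ mixes with exponent $\gamma$.
\end{theorem}

The proof rests on two facts. Averages over short stable and unstable segments almost commute, while a product of averages over long segments is a strict contraction.

We first fix some notation. Lift $F\in L^2(\mu)$ to $\hat X\times\T^2$ and write $F(x,y)=\sum_\xi F_\xi(x)e(\xi\cdot y)$. Let $H_P$ be the space of functions for which $F_\xi=0$ unless $\xi\ne0$ and $\gcd(\xi)\le e^P$. Since $B$ preserves the greatest common divisor, the orthogonal projection onto $H_P$ acts fiber by fiber. It commutes with $\Phi$, $U$ and $S$.

In this section $\|\cdot\|$ is the $L^2$ norm. Let $[F](x)$ be the $L^2$ norm of $F$ on the fiber over $x\in X$, and let $\partial F$ be the derivative of $F$ along $\Phi$. Put
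\[
\|F\|_*=\operatorname{ess\,sup}\,[F],\qquad \mathfrak d(F)=\sup_{|t|\le1}\big(\|F\circ U_t-F\|+\|F\circ S_t-F\|\big).
\]
The averaging operators do not increase $\|\cdot\|_*$. Differentiating \eqref{shift} in $t$ gives
\begin{equation}\label{deriv}
\|\partial(EF)\|\le\|\partial F\|+C\|F\|\qquad\text{for }E=E^u_\tau\text{ or }E^s_\tau,
\end{equation}
with $C$ independent of $\tau$.

\begin{lemma}\label{commute}
With the notation of \eqref{bruhat},
\begin{equation}\label{almost}
\|F\circ U_vS_\sigma-F\circ\Phi_rS_{\sigma'}U_{v'}\|\le C|\sigma v|^\kappa\|F\|_* .
\end{equation}
Moreover, if $\tau+\tau'\le-1$, then
\[
\|E^u_\tau E^s_{\tau'}F-E^s_{\tau'}E^u_\tau F\|\le Ce^{\kappa(\tau+\tau')}\big(\|F\|_*+\|\partial F\|\big).
\]
\end{lemma}

\begin{proof}
The two functions in \eqref{almost} agree on every fiber where $\Delta=0$. So \eqref{almost} follows from Lemma \ref{flat}. Deleting $\Phi_r$ from it costs at most $C|\sigma v|\,\|\partial F\|$.

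Now integrate against the kernels of the two averages. In the variables $(e^{-\tau'}\sigma,e^{-\tau}v)$, the map $(\sigma,v)\mapsto(\sigma',v')$ is $O(e^{\tau+\tau'})$-close to the identity in $C^1$. A change of variables gives the second estimate.
\end{proof}

Fix a compact set $\mathcal K=\mathcal K^{-1}\subset G$ so large that, for every $x\in\hat X$, the set $x\mathcal K$ projects onto $X$ and contains some $D^k\mathfrak B$. Each $g\in\mathcal K$ is a product of boundedly many matrices $n_t,\bar n_t$ with $|t|\le1$. The corresponding composition $\Psi_g$ of the maps $S_t,U_t$ covers $x\mapsto xg$ and satisfies
\begin{equation}\label{transport}
\|F\circ\Psi_g-F\|\le C\mathfrak d(F),\qquad|(F\circ\Psi_g)_\xi(x)|=|F_\xi(xg)| .
\end{equation}

\begin{lemma}\label{gap}
Let $b'>b$. For all large $P$ and all $F\in H_P$, we have $\mathfrak d(F)^2\ge cP^{-b'}\|F\|^2$.
\end{lemma}

\begin{proof}
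Define unitary operators by $T_\pm F(x,y)=F(x,y-\Delta_\pm(x))$. For $\sigma=v=\pm\rho/4$, equation \eqref{loop} says that
\[
T_\pm(F\circ U_vS_\sigma)=F\circ\Phi_rS_{\sigma'}U_{v'} .
\]
Using \eqref{renorm}, we get $\|T_\pm F-F\circ\Phi_r\|\le C\mathfrak d(F)$. The number $r$ is the same for both signs, so $\|(T_+-T_-)F\|\le C\mathfrak d(F)$. By \eqref{transport}, also $\|(T_+-T_-)(F\circ\Psi_g)\|\le C\mathfrak d(F)$ for $g\in\mathcal K$.

Put $m_\xi=|e(\xi\cdot(\Delta_+-\Delta_-))-1|^2$. Parseval's identity and a change of variables give
\[
\int_X\sum_\xi|F_\xi(x)|^2\,m_\xi(xg^{-1})\,\rd\vol(x)\le C\mathfrak d(F)^2 .
\]
We integrate this over $g\in\mathcal K$. Since $m_\xi\circ D^k=m_{B^k\xi}$, Proposition \ref{nondeg} gives $\int_{\mathcal K}m_\xi(xg^{-1})\,\rd g\ge cP^{-b'}$ for every $x$ and every frequency $\xi$ occurring in $F$. The lemma follows.
\end{proof}

\begin{proposition}\label{contract}
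Let $b'>b$. There is $c>0$ such that, for all large $P$ and all $L\ge P^{b'}$,
\[
\big\|E^u_\tau E^s_{\tau'}|_{H_P}\big\|\le1-c\qquad\text{whenever }\tau+\tau'=2L .
\]
\end{proposition}

\begin{proof}
By \eqref{shift}, we may take $\tau=\tau'=L$. Suppose the statement fails. Then, along a sequence with $P\to\infty$, there are unit vectors $F\in H_P$ with $\|E^u_LE^s_LF\|\to1$.

A self-adjoint operator $0\le E\le1$ satisfies $\|F-EF\|^2\le\|F\|^2-\|EF\|^2$. Hence $\|F-E^s_LF\|\to0$ and $\|F-E^u_LF\|\to0$. By \eqref{smooth},
\begin{equation}\label{inv}
\sup_{|t|\le e^{L/2}}\big(\|F\circ U_t-F\|+\|F\circ S_t-F\|\big)\to0 .
\end{equation}

We first regularize $F$. By \eqref{transport}, the function $[F]$ changes by $o(1)$ in $L^2(X)$ under translation by any $g\in\mathcal K$. Integrating over $\mathcal K$, we see that its variance tends to zero, so $[F]\to1$ in $L^2$. Multiplying $F$ by the indicator function of $\{[F]\le2\}$ therefore changes it by $o(1)$, and keeps it in $H_P$. So we may assume that $\|F\|_*\le2$ and $\|F\|\to1$.

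Apply \eqref{almost} with $\sigma=1$, and use \eqref{renorm} and \eqref{inv}. This gives $\|F\circ\Phi_r-F\|\le C|r|^\kappa+o(1)$, uniformly for small $r$. Fix $r_0>0$ with $Cr_0^\kappa<1/10$, and put
\[
F'=E^u_L\Big(\frac1{r_0}\int_0^{r_0}F\circ\Phi_r\,\rd r\Big).
\]
Then $\|F'-F\|\le1/10+o(1)$, and $\|F'\|_*+\|\partial F'\|\le C$ by \eqref{deriv}. By \eqref{inv}, eventually $\|E^s_\tau F'\|\ge1/2$ for all $\tau\le L/2$.

Next we select a scale. Let $m=\lceil\log^2L\rceil$. Since $\hat\varphi$ has bounded variation, the spectral theorem for the flow $S$ gives
\[
\sum_{i\ge0}\big\|E^s_{3im}F'-E^s_{3(i+1)m}F'\big\|^2\le C .
\]
So there is $\tau\in[0,L/2]$ such that $F''=E^s_{\tau-2m}F'$ satisfies
\[
\|F''-E^s_{\tau+m}F'\|^2\le Cm/L .
\]
On the other hand, $\|F'-E^u_{m-\tau}F'\|\le Ce^{m-L}$ by \eqref{smooth}. Lemma \ref{commute} then gives
\[
\|F''-E^u_{m-\tau}F''\|\le Ce^{-\kappa m}.
\]
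By the last two estimates and \eqref{smooth}, the function $F''$ changes by at most $C\sqrt{m/L}$ under $S_\sigma$ for $|\sigma|\le e^\tau$, and under $U_v$ for $|v|\le e^{-\tau}$. By \eqref{renorm}, this means that
\[
\mathfrak d(F''\circ\Phi_{-\tau})^2\le C(\log L)^2/L .
\]
But $F''\circ\Phi_{-\tau}$ lies in $H_P$ and has norm at least $1/2$. This contradicts Lemma \ref{gap}, applied with an exponent in $(b,b')$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rate}]
Choose $\gamma'\in(\gamma,\frac1{1+b})$. For large $n$, put
\[
P=n^{\gamma'},\qquad L=n^{1-\gamma'},\qquad K=\lfloor n/(10L)\rfloor .
\]
Then $L=P^{b'}$ with $b'=(1-\gamma')/\gamma'>b$.

Let $F_1,F_2$ have $C^1$ norm at most one. We split the correlation according to the frequency in the fiber. The part $\xi=0$ is a correlation of the geodesic flow, and it decays exponentially. The part with $\gcd(\xi)>e^P$ is $O(e^{-P})$, since $|\xi|>e^P$ there. It remains to estimate $\langle F,\tilde F\rangle$, where $F$ and $\tilde F$ are the projections of $F_1\circ f^n$ and $F_2$ to $H_P$. We have
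\[
\|F\|_*+\|\partial F\|\le C,\qquad\|E^s_{\tau'}F-F\|\le Ce^{\tau'-n},\qquad\|E^u_\tau\tilde F-\tilde F\|\le Ce^\tau .
\]
For $1\le i\le K$, let $A_i=E^u_{-3iL}$ and $A'_i=E^s_{3iL+2L}$. Since $3KL+2L\le n/2$,
\[
\langle F,\tilde F\rangle=\langle A_1\cdots A_K\,A_1'\cdots A'_KF,\tilde F\rangle+O(Ke^{-L}).
\]
We rearrange the product into $(A_1A_1')\cdots(A_KA_K')$. This takes at most $K^2$ exchanges of adjacent factors $A_j,A_i'$ with $j>i$. The subscripts of the two averages in such a pair add up to at most $-L$. By Lemma \ref{commute} and \eqref{deriv}, each exchange costs at most $CKe^{-\kappa L}$.

Proposition \ref{contract} applies to every factor $A_iA_i'$. Hence
\[
|\langle F,\tilde F\rangle|\le(1-c)^K+CK^3e^{-\kappa L}\le Ce^{-cn^{\gamma'}},
\]
where we used $\gamma'<1/2$. Since $\gamma'>\gamma$, the theorem follows.
\end{proof}

\section{Failure of the Bernoulli property}\label{nonB}

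In this section we prove the following result.

\begin{theorem}\label{notB}
The system $(f,\mu)$ is not Bernoulli.
\end{theorem}

\subsection{The positions reached in the fiber}

By Proposition \ref{regularity}, we may work with $w_0$. On $\mathfrak B$, add $\psi(u)\chi(s)\big(1_{r\ge0}-\int_{-\infty}^r\omega\big)$ to $y$, and extend this change of variables equivariantly. In the new coordinates, the whole translation occurs when the orbit crosses $\{r=0\}$.

Identify $X$ with the fundamental domain $\{0\le\theta<1\}\subset\hat X$. Then $f$ is isomorphic to a skew product on $X\times\T^2$, still denoted by $f$, with
\[
f^k(x,y)=\big(xa_k,\ B^{-t_k(x)}(y+V_k(x))\big),\qquad t_k(x)=\lfloor\theta(xa_k)\rfloor .
\]
Here $V_k(x)\in\T^2$ is the sum of the vectors $B^l\psi(u)\chi(s)$ over the crossings of $D^l(\mathfrak B\cap\{r=0\})$, $l\in\Z$, at times in $(0,k]$. We have $|t_k-\theta_k|\le1$ and $|t_{k+1}-t_k|\le1$.

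An orbit segment of length $n$ typically determines $y$ up to a set of measure about $e^{-c\sqrt n}$. The next lemma shows that far fewer than $e^{c\sqrt n}$ translations are available in that time. This is how the condition $h(n)=o(n)$ fails along typical orbits.

\begin{lemma}\label{few}
Let $\eta\in(0,1)$ and $\beta>\frac1{1+b}+\eta$. For large $n$, there is a set $\mathcal V_n\subset\T^2$ of cardinality at most $\exp(n^\beta)$ such that
\[
\vol\{x:V_k(x)\notin\mathcal V_n\text{ for some }k\le n\}\le Cn^{-\eta}.
\]
\end{lemma}

\begin{proof}
Let $(u,s)$ be uniformly distributed in $I\times I$, and let $\mathfrak q$ be the order of $\psi(u)\chi(s)$ in $\T^2$. The point $u$ lies in the $j$-th bump of $\psi$ with probability $O(2^{-j})$. In that case $\mathfrak q$ divides $2^jqq'$, where $q$ and $q'$ are the denominators of the two values of $Q$ involved. By Lemma \ref{stair}(2),
\[
\operatorname{Prob}(\mathfrak q>R)\le CR^{-\kappa},\qquad\operatorname{Prob}\big(\mathfrak q\nmid(P!)^3\big)\le CP^{-b}.
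\]
For $A\subset I\times I$, the expected number of crossings up to time $n$ with $(u,s)\in A$ is at most $Cn|A|$. Take $P=\lceil n^{1/(1+b)}\rceil$. By Markov's inequality, the following hold outside a set of volume $Cn^{-\eta}$:
\begin{itemize}
\item every crossing has $\mathfrak q\le n^{2/\kappa}$;
\item at most $Pn^\eta$ crossings have $\mathfrak q\nmid(P!)^3$.
\end{itemize}
Each of these exceptional crossings contributes one of at most $n^C$ points of $\T^2$. All other contributions lie in the group of $(P!)^3$-torsion points, which is $B$-invariant. So the number of possible sums is at most $(P!)^6n^{CPn^\eta}\le\exp(n^\beta)$.
\end{proof}

\subsection{Matching of names}

Choose exponents $\beta,\beta'$ and $\delta,\eta\in(0,1)$ with
\[
\frac1{1+b}+\eta<\beta,\qquad(1+\delta)\beta<\beta'<\frac12,\qquad5\eta<\delta\Big(\frac12-\beta'\Big).
\]
Let $n_0$ be a large integer, and define
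\[
N_\ell=\lceil n_\ell^\delta\rceil,\qquad n_{\ell+1}=N_\ell n_\ell,\qquad R_\ell=n_\ell^{1/2+\eta},\qquad\varrho_\ell=\Lambda^{-2R_\ell}.
\]
An {\bf $\ell$-block} is an interval of times $[in_\ell,(i+1)n_\ell)$.

The pair $(t_1,V_1)$ almost surely takes values in a countable set. Fix a finite set $\mathcal A$ which contains it with probability at least $1-n_0^{-2}$. Let $\P$ be the finite partition of $X\times\T^2$ which records two things: the value of $(t_1,V_1)$, with one extra symbol for all values outside $\mathcal A$, and the square containing $y$ in a fixed grid of diameter at most $1/100$.

We call $x$ {\bf $\ell$-regular} if the following hold:
\begin{itemize}
\item[(R1)] $|t_k(x)|\le R_\ell$ and $V_k(x)\in\mathcal V_{n_\ell}$ for all $k\le n_\ell$;
\item[(R2)] if $\ell=0$, then $|t_{n_0-1}(x)|\ge n_0^{1/2-\eta}$, and $(t_1,V_1)(xa_k)\in\mathcal A$ for all $k<n_0$;
\item[(R3)] if $\ell\ge1$, then at most $n_{\ell-1}^{2\eta}N_{\ell-1}^{3/2}$ ordered pairs $0\le i,j<N_{\ell-1}$ satisfy $|t_{in_{\ell-1}}(x)-t_{jn_{\ell-1}}(x)|\le5R_{\ell-1}$.
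\end{itemize}
By Lemma \ref{winding}, the expected number of pairs in (R3) is at most $Cn_{\ell-1}^\eta N_{\ell-1}^{3/2}$. So (R3) fails with probability at most $Cn_{\ell-1}^{-\eta}$. By Lemmas \ref{winding} and \ref{few}, (R1) and (R2) fail with probability at most $Cn_\ell^{-\eta}$. For large $n_0$ we therefore have
\begin{equation}\label{regular}
\sum_{\ell\ge0}\vol\{x:x\text{ is not $\ell$-regular}\}\le\frac1{100}.
\end{equation}

Let $z=(x,y)$ and $z'=(x',y')$. A $0$-block in $[0,n_\ell)$ is {\bf good for $x$ up to level $\ell$} if, for every $j\le\ell$, the point $xa_m$ is $j$-regular, where $m$ is the first time of the $j$-block containing it. It is {\bf matched at level $\ell$} if it is good for both $x$ and $x'$ up to level $\ell$, and the names of $z$ and $z'$ agree on it.

Put $\pi_0=1/4$ and $\pi_{\ell+1}=\pi_\ell+n_\ell^{-\eta}$. For large $n_0$, all $\pi_\ell$ are less than $1/2$. Let $\mathcal R_\ell$ be the set of $(y,y')\in\T^2\times\T^2$ such that, for some $x$ and $x'$, a proportion at least $\pi_\ell$ of the $0$-blocks in $[0,n_\ell)$ is matched at level $\ell$. We use the maximum metric on $\T^2\times\T^2$.

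\begin{proposition}\label{induction}
If $n_0$ is large, then for all $\ell\ge0$ and $y'\in\T^2$,
\[
\big|\{y:(y,y')\in\mathcal R_\ell^{(\varrho_\ell)}\}\big|\le p_\ell:=\exp(-n_\ell^{\beta'}).
\]
\end{proposition}

The proof uses the following independence estimate.

\begin{lemma}\label{independent}
Let $R$ be large and $\varrho=\Lambda^{-2R}$. Suppose that the sets $A_1,\dots,A_k\subset\T^2$ satisfy $|A_i^{(\varrho/2)}|\le p$. Suppose that the integers $l_1,\dots,l_k$ are more than $5R$ apart. Then
\[
\Big|\bigcap_{i=1}^kB^{l_i}A_i\Big|\le(2p)^k .
\]
\end{lemma}

\begin{proof}
Convolve twice the indicator function of $A_i^{(\varrho/2)}$ with a Fej\'er kernel of degree $\lceil C/\varrho\rceil$. This gives a trigonometric polynomial $F_i\ge1_{A_i}$ with mean at most $2p$.

Suppose that $\sum_iB^{-l_i}\xi_i=0$, where the $\xi_i\in\Z^2$ have norm at most $C/\varrho$. The eigendirections of $B$ have quadratic irrational slopes. So each nonzero $\xi_i$ has expanding component of size between $c\varrho$ and $C/\varrho$. Since $\Lambda^{5R}$ is much larger than $\varrho^{-2}$, the nonzero term with the least $l_i$ would dominate the sum of the others in the expanding direction. Hence all $\xi_i$ vanish, and
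\[
\int\prod_iF_i\circ B^{-l_i}=\prod_i\int F_i\le(2p)^k .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{induction}]
Let $(y,y')\in\mathcal R_0$. The only $0$-block is matched, so the two orbits have the same $t_k$ and $V_k$ for $k<n_0$. Hence $B^{-t_k}(y-y')$ is within $1/100$ of zero for all these $k$. Since $t_k$ changes by at most one at each step, the small representative $\tilde y\in\R^2$ of $y-y'$ satisfies $|B^{-t_k}\tilde y|\le1/100$ as well. By (R2), it lies within $\Lambda^{-n_0^{1/2-\eta}}$ of one of the two eigenlines of $B$. Since $1/2-\eta>\beta'$, the case $\ell=0$ follows.

Assume the statement at level $\ell$, and write $n=n_\ell$ and $N=N_\ell$. Take a pair in $\mathcal R_{\ell+1}$, with associated points $x,x'$. Both points are $(\ell+1)$-regular, because some block is matched. Since $\pi_{\ell+1}=\pi_\ell+n^{-\eta}$, at least $n^{-\eta}N$ of the $\ell$-blocks contain a proportion at least $\pi_\ell$ of matched $0$-blocks.

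Join two of these $\ell$-blocks by an edge if the values of $t_m(x)$ at their first times differ by at most $5R_\ell$. By (R3) and Tur\'an's theorem, this graph has an independent set of size at least
\[
\frac{(n^{-\eta}N)^2}{n^{2\eta}N^{3/2}}=n^{-4\eta}N^{1/2}\ge k:=\lceil2N^{\beta'}\rceil .
\]
Choose $k$ blocks from this set. At the first time $m$ of the $i$-th one, denote the values of $t_m(x),V_m(x),t_m(x'),V_m(x')$ by $l_i,v_i,l_i',v_i'$. The two fiber coordinates at that time form a pair in $\mathcal R_\ell$.

By (R1), we have $|l_i|,|l_i'|\le R_{\ell+1}$. Also $\Lambda^{R_{\ell+1}}\varrho_{\ell+1}\le\varrho_\ell/2$. Therefore, for every $(y,y')\in\mathcal R_{\ell+1}^{(\varrho_{\ell+1})}$ there are such data with
\[
\big(B^{-l_i}(y+v_i),\ B^{-l_i'}(y'+v_i')\big)\in\mathcal R_\ell^{(\varrho_\ell/2)}\qquad(1\le i\le k).
\]
Fix $y'$ and the data. By the induction hypothesis and Lemma \ref{independent}, these conditions confine $y$ to a set of measure at most $(2p_\ell)^k$. By (R1), the number of choices for each quadruple $(l_i,v_i,l_i',v_i')$ is at most
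\[
(2R_{\ell+1}+1)^2\exp(2n_{\ell+1}^\beta)\le\tfrac12p_\ell^{-1/2},
\]
because $(1+\delta)\beta<\beta'$. So the total measure is at most $p_\ell^{k/2}\le p_{\ell+1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{notB}]
Suppose that $f$ is Bernoulli, and let $\mathcal B_n$ be the sets given by Theorem \ref{blowup} for $\P$. Take $n=n_\ell$ with $\ell$ large. Let $\mathcal X$ be the set of $x$ for which at least $9/10$ of the $0$-blocks in $[0,n)$ are good up to level $\ell$. By \eqref{regular} and Markov's inequality, $\vol(\mathcal X)\ge9/10$.

Divide $\T^2$ into equal squares with side between $\varrho_\ell/4$ and $\varrho_\ell/2$. For one of these squares $Y$, the points of $\mathcal X\times Y$ whose names lie in $\mathcal B_n$ have measure at least $|Y|/2$. Let $\mathcal C$ be the set of their names. Since $R_\ell=o(n)$, we have $\mu(\mathcal C)\ge e^{-o(n)}$.

By Theorem \ref{blowup}, there is a set of points $(x,y)$ of measure at least $4/5$ such that $x\in\mathcal X$ and the name of $(x,y)$ is within Hamming distance $1/(10n_0)$ of $\mathcal C$. For each of these points, there is $(x',y')\in\mathcal X\times Y$ whose name differs from it on at most $1/10$ of the $0$-blocks. So at least $7/10$ of the $0$-blocks are matched, and $(y,y')\in\mathcal R_\ell$.

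If $y_0$ is the center of $Y$, it follows that $(y,y_0)\in\mathcal R_\ell^{(\varrho_\ell)}$. Proposition \ref{induction} now gives $4/5\le p_\ell$, which is a contradiction.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{end}

Let $f$ be the time-one map of the torus extension defined by the section $w$ of Proposition \ref{regularity}, with the parameters of Proposition \ref{nondeg}. It is a $C^{1+\alpha}$ diffeomorphism of the $5$-manifold $M$. We saw in \S\ref{prelim} that it is volume preserving, partially hyperbolic and center bunched. By Theorems \ref{rate} and \ref{notB}, it mixes with exponent $\gamma$ and is not Bernoulli. The following two lemmas finish the proof.

\begin{lemma}
The map $f$ is accessible.
\end{lemma}

\begin{proof}
Lift the flows to $\hat X\times\R^2$. The flows $U$ and $S$ together act transitively on $\hat X$, and they commute with fiber translations. So the vectors $y$ for which $z+y$ is accessible from $z$ form a subgroup $\mathcal L$ of $\R^2$ which does not depend on $z$. It suffices to show that $\mathcal L=\R^2$.

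By \eqref{loop} and \eqref{renorm}, the point $\Phi_rz+\Delta(x;\sigma,v)$ is accessible from any $z$ over $x$. Hence $\Delta(x;t,t)-\Delta(x;-t,-t)\in\mathcal L$ for $0\le t\le\rho/4$. This is a path in $\mathcal L$ from $0$ to $\Delta_+(x)-\Delta_-(x)$.

A path connected subgroup of $\R^2$ is a linear subspace \cite{Ya}. By Proposition \ref{nondeg}(2), the path component of $0$ in $\mathcal L$ is therefore $\R^2$.
\end{proof}

\begin{lemma}
The system $(f,\mu)$ has the K-property.
\end{lemma}

\begin{proof}
Take a refining sequence of thin partitions whose diameters tend to zero. By \cite{RS}, the Pinsker $\sigma$-algebra is generated by their remote pasts, and also by their remote futures. Fix $t$ and one of these partitions. By the Borel--Cantelli lemma, for almost every $z$ the past itineraries of $z$ and $U_tz$ eventually agree. The same is true of the future itineraries of $z$ and $S_tz$.

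So every Pinsker measurable $F\in L^2(\mu)$ satisfies $\mathfrak d(F)=0$. By Lemma \ref{gap}, its projection to every $H_P$ vanishes, and $F$ is a function on $X$. This function is invariant under all $n_\sigma$ and $\bar n_v$, hence under $G$. It is therefore constant.
\end{proof}

\end{document}
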